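\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ds}{{\not\!\!D}}
\begin{document}

\title{\bf COLOR BOSONIZATION IN SU(N): STABILITY OF THE EFFECTIVE ACTION AND THE d=2 CONDENSATE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vacuum of the color bosonization action of Novozhilov and Novozhilov for any number of colors and a chiral field $U=\exp i\theta n$, $n^2=1$. The action is reduced to a sum of squares and an algebraic potential, so that it can be minimized over all periodic fields, with no ansatz. At the angle $\theta=\pi/2$ used so far, it is unbounded below at every coupling. For SU(2) and SU(3) it is bounded below if and only if $\cot^2\theta>g^2N_f/24\pi^2$. In this whole region we prove that the gauge invariant d=2 condensate is nonzero and enclose it within the factors 1.26 and 1.36, respectively. Near the threshold, constant fields cannot be the vacuum. For infinite families of groups, starting with SU(5), we find absolute minima and the condensate exactly. They exhibit a first order transition in $\theta$.
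\end{abstract}

Keywords: QCD effective action, color chiral model, dimension two condensate

PACS Nos.: 12.38.Aw, 12.39.Fe

\section{Introduction}

A common route to infrared QCD splits the gluon field into a restricted field, which preserves a color direction $n$, and a covariant remainder $X_\mu$ \cite{cho,fn,review}. The square of $X_\mu$ is gauge invariant, and Kondo argued that it condenses in SU(2) gluodynamics \cite{kondo}. Novozhilov and Novozhilov \cite{nn1} obtained the same splitting from a color chiral rotation of quarks. They integrated the chiral anomaly for SU(2) and $U=in$, and inferred a d=2 condensate from the potential part of the resulting action. Their later paper \cite{nn2} extends the parametrization to SU(3) and treats the topological term. To our knowledge, it has not been decided whether the complete action, with its derivative terms, has a minimum.

The aim of this paper is to answer that question and to calculate the condensate. We take the group SU(N) with $N_f$ massless flavors. The hermitian matrix $n$ has $r\le N/2$ eigenvalues $+1$ and $N-r$ eigenvalues $-1$, and $U=\exp i\theta n$ with a constant $\theta$. Put
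\[
G=g^2N_f/12\pi^2 .
\]
We show that the action is bounded below exactly for $\cot^2\theta>G/2$ when $r=1$, and exactly for $\cot^2\theta>(1+3G)/4$ when $r\ge8$. The first case covers SU(2) and SU(3). Thus the action of \cite{nn1} has no vacuum, while smaller chiral angles give a finite vacuum energy and a nonzero condensate. Exact values of the condensate are given in (\ref{ex1}) and (\ref{ex2}), and the bounds for SU(2) and SU(3) in (\ref{phys}).

The method has two steps. Completing squares, in the manner of Bogomolny \cite{bog}, gives pointwise lower bounds. We then show that every periodic harmonic map $n$ generates a gauge field on which all the squares vanish, and we choose maps that reach or approach the bounds. The maps themselves are known objects: flat minimal tori (see e.g.\ \cite{loy}) and holomorphic lattices. The nearly uniform theta function lattices were used for quantum Hall skyrmions by Kovrizhin, Dou\c{c}ot and Moessner \cite{kdm}. Lattices of charged vector fields go back to Ambj{\o}rn and Olesen \cite{ao}.

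Throughout, the vacuum energy means the infimum of the real part of the Euclidean action per unit volume. Gluon loops are not included.

\section{Bosonization action for an arbitrary chiral field}

The threshold depends on the precise coefficients of the anomalous action. These are known from the flavor case \cite{andr,ert}, and we rederive them here to fix all signs.

The field $V_\mu$ is antihermitian, with covariant derivative $D_\mu$ and strength $F_{\mu\nu}$. We write $|O|^2=\tr O^\dagger O$, summed over all indices. Fields are smooth and periodic, up to gauge transformations, with respect to an arbitrary lattice in $\mathbb R^4$. Brackets $\langle\ \rangle$ denote the average over a cell.

A rotation of left quarks by $U$ replaces the vector and axial fields $(V,0)$ by $(V+A,A)$, where $A_\mu=\frac12U^\dagger D_\mu U$. As in \cite{nn1}, the anomalous action is
\[
S_{an}=-N_f\ln\big(Z_\psi[V+A,A]/Z_\psi[V,0]\big).
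\]
We define the quark integral $Z_\psi$ by Pauli--Villars regulators with masses $M_i$ and real weights $d_i$ such that
\begin{equation}\label{pv}
\sum d_i=1,\qquad \sum d_iM_i^2=0,\qquad -\sum d_iM_i^2\ln M_i^2=\Lambda^2>0 .
\end{equation}
When the rotation is undone, the Jacobians of quarks and regulators cancel, and $U$ remains only in the mass terms:
\begin{equation}\label{san}
S_{an}=N_f\sum_i d_i\left[\ln\det(\Ds+M_iU^{\gamma_5})-\ln\det(\Ds+M_i)\right].
\end{equation}
Here $U^{\gamma_5}=\frac12(1+\gamma_5)U+\frac12(1-\gamma_5)U^\dagger$. We take $M_i^2=iM^2$, $i=1,2,3$, and let $M\to\infty$ at fixed $\Lambda$ and fixed fields. The weights determined by (\ref{pv}) stay bounded.

The real part of (\ref{san}) is governed by
\[
(\Ds+MU^{\gamma_5})^\dagger(\Ds+MU^{\gamma_5})=-D^2-E+M^2,\qquad E=\Sigma+M\Phi,
\]
with $\Sigma=\frac12\gamma_\mu\gamma_\nu F_{\mu\nu}$ and $\Phi=\gamma_\mu D_\mu U^{\gamma_5}$. We use the expansion \cite{vas}
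\[
{\rm Tr}\,e^{t(D^2+E)}\sim(4\pi t)^{-2}\sum_j t^j\int\tr h_j ,
\]
\[
h_2=\tfrac12E^2+\dots,\qquad h_3=\tfrac16E^3-\tfrac1{12}(D_\mu E)^2+\dots,\qquad h_4=\tfrac1{24}E^4+\dots
\]
The omitted terms are at most linear in $E$ in $h_2$ and $h_3$, and at most cubic in $h_4$. Terms odd in $\Phi$ have zero Dirac trace. After the proper time integration, a term of $h_j$ with $l\le j$ factors $\Phi$ is of order $M^{l+4-2j}$. Hence only four terms survive in the real part of the Lagrangian:
\begin{equation}\label{four}
L_{an}=-\frac{N_f}{32\pi^2}\tr\Big[\frac{\Lambda^2}2\Phi^2+\frac12\Sigma\Phi^2-\frac1{12}(D_\mu\Phi)^2+\frac1{24}\Phi^4\Big].
\end{equation}

Put $F^\pm=\frac12(U^\dagger FU\pm F)$, $K^A_{\mu\nu}=[A_\mu,A_\nu]$ and $A^2=A_\mu A_\mu$. The derivative $D'_\mu=D_\mu+[A_\mu,\cdot\,]$ has curvature $F^+-K^A$, and
\[
D'_\mu A_\nu-D'_\nu A_\mu=F^-_{\mu\nu},\qquad D_\mu D_\nu U=2U\big(D'_\mu A_\nu+\{A_\mu,A_\nu\}\big).
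\]
Up to the total derivative $\varepsilon_{\mu\nu\lambda\sigma}\tr F^-_{\mu\nu}A_\lambda A_\sigma$, the Dirac traces are
\[
\tr\Phi^2=16|A|^2,\qquad \tr\Sigma\Phi^2=8\tr F^+_{\mu\nu}K^A_{\mu\nu},\qquad \tr(D_\mu\Phi)^2=4|D_\mu D_\nu U|^2,
\]
\[
\tr\Phi^4=128\tr(A^2)^2-64\tr A_\mu A_\nu A_\mu A_\nu .
\]
Integration by parts replaces $|D'_\mu A_\nu|^2$ by $\frac12|F^-|^2+|D_\mu A_\mu|^2+\tr(F^+-K^A)_{\mu\nu}K^A_{\mu\nu}$. Also $|K^A|^2+|\{A_\mu,A_\nu\}|^2=4\tr(A^2)^2$. Therefore
\[
\tr(D_\mu\Phi)^2\ \to\ 16\Big[\tfrac12|F^-|^2+|D_\mu A_\mu|^2+\tr F^+_{\mu\nu}K^A_{\mu\nu}+4\tr(A^2)^2\Big],
\]
and (\ref{four}) becomes
\begin{equation}\label{lan}
L_{an}=\frac{N_f}{12\pi^2}\Big[-3\Lambda^2|A|^2+\tfrac14|F^-|^2+\tfrac12|D_\mu A_\mu|^2-\tr F^+_{\mu\nu}K^A_{\mu\nu}+\tr A_\mu A_\nu A_\mu A_\nu\Big].
\end{equation}
For $N=2$, $N_f=1$ and $U=in$ this is the Euclidean form of Eq.~(31) of \cite{nn1}.\footnote{In the collected form (33) of \cite{nn1}, the anomalous coefficient of $\tr V^\Omega_{\mu\nu}[X_\mu,X_\nu]$ is printed as $1/24\pi^2$, whereas (31) there gives $1/12\pi^2$. The difference matters for stability. Our derivation confirms (31).} The effective Lagrangian is $L=|F|^2/2g^2+L_{an}$.

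\section{Chiral parametrization in SU(N) and the effective action as a sum of squares}

Let $U=\exp i\theta n$ with $0<\theta\le\pi/2$, and write $s=\sin\theta$, $c=\cos\theta$. The constant phase $\det U$ does not enter (\ref{lan}). Decompose
\begin{equation}
V_\mu=B_\mu+X_\mu,\qquad X_\mu=-\tfrac12nD_\mu n .
\end{equation}
Then $X_\mu$ anticommutes with $n$, and $\nabla_\mu n=0$, where $\nabla$ is the covariant derivative with the field $B$. This field is the $V^\Omega$ of \cite{nn1,nn2}. With $K_{\mu\nu}=[X_\mu,X_\nu]$, the parts of $F$ that commute and anticommute with $n$ are
\[
F^\parallel=F^B+K,\qquad F^\perp_{\mu\nu}=\nabla_\mu X_\nu-\nabla_\nu X_\mu .
\]

From $D_\mu n=-2nX_\mu$ we obtain the induced axial field
\begin{equation}
A_\mu=sRX_\mu,\qquad R=-(s+icn),\qquad R^\dagger R=1 .
\end{equation}
So at every angle, $B$ is invariant under the chiral rotation, and $A$ carries the same variables as $X$. At $\theta=\pi/2$ we recover $A=-X$.

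Since $X_\mu R=R^\dagger X_\mu$, we have, with $X^2=X_\mu X_\mu$,
\[
A_\mu A_\nu=s^2X_\mu X_\nu,\qquad F^-=sRF^\perp,\qquad D_\mu A_\mu=sR\,\nabla_\mu X_\mu+2isc\,nX^2 .
\]
The two terms of $D_\mu A_\mu$ are orthogonal. The second one vanishes at $\theta=\pi/2$, and it is this term that stabilizes the action at smaller angles. The part of $F^+$ commuting with $n$ is $F^\parallel$. Introduce the invariants
\[
\rho=\tfrac12|X|^2,\qquad Q_1=\tr(X^2)^2,\qquad Q_2=\tr X_\mu X_\nu X_\mu X_\nu ,
\]
for which $|K|^2=2(Q_1-Q_2)$, and the constants $k=N_fs^2/12\pi^2$ and $\eta=g^2k=Gs^2$. Then (\ref{lan}) reads
\[
L_{an}=k\Big[-6\Lambda^2\rho+\tfrac14|F^\perp|^2+\tfrac12|\nabla_\mu X_\mu|^2-\tr F^\parallel_{\mu\nu}K_{\mu\nu}+2c^2Q_1+s^2Q_2\Big].
\]
We add the Yang--Mills term and use
\[
\frac{|F^\parallel|^2}{2g^2}-k\tr F^\parallel_{\mu\nu}K_{\mu\nu}=\frac{|F^\parallel+\eta K|^2}{2g^2}-k\eta\,(Q_1-Q_2).
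\]
This gives the basic representation $L=L_4-6k\Lambda^2\rho$, where
\begin{equation}\label{sq}
L_4=\frac{|F^B+(1+\eta)K|^2}{2g^2}+\Big(\frac1{2g^2}+\frac k4\Big)|F^\perp|^2+\frac k2|\nabla_\mu X_\mu|^2+kP ,
\end{equation}
\begin{equation}\label{ab}
P=aQ_1+bQ_2,\qquad a=2\cos^2\theta-G\sin^2\theta,\qquad b=(1+G)\sin^2\theta>0 .
\end{equation}

The imaginary part of the action is not needed below, but it also has a closed form. We use Bardeen's anomaly \cite{bardeen}, written with differential forms. When the left and right fields are rotated by $\exp(\pm i\,\delta\varphi\,n/2)$, the phase changes by
\[
\pm\frac{N_f\,\delta\varphi}{8\pi^2}\int\tr n\Big[F_V^2+\tfrac13F_A^2-\tfrac43(F_VA^2+AF_VA+A^2F_V)+\tfrac83A^4\Big].
\]
Here $F_V$ and $F_A$ are the half sum and half difference of the left and right strengths, and the sign depends on orientation. After a rotation through $\varphi$,
\[
A=-i\sin\varphi\;nX,\qquad F_V=F^\parallel+\cos\varphi\,F^\perp,\qquad F_A=-i\sin\varphi\;nF^\perp .
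\]
Cyclicity of the trace gives $\tr n(F^\perp)^2=0$ and $\tr nXF^\parallel X=\tr nF^\parallel X^2$. Substituting $F^\parallel=F^B+X\wedge X$ and integrating from $0$ to $\theta$, we find
\begin{equation}\label{wzw}
{\rm Im}\,S_{an}=\pm\frac{N_f}{8\pi^2}\int\tr n\Big[\theta\,(F^B)^2+\sin2\theta\;F^BX^2+\Big(\frac{\sin2\theta}3+\frac{\sin4\theta}{12}\Big)X^4\Big],
\end{equation}
where all products are exterior. At $\theta=\pi/2$ only a characteristic number remains. It is the first term of the SU(3) expression in \cite{nn2}; the mixed term displayed there cancels in our calculation.

\section{Lower bounds for the effective action}

Define the vacuum energy density ${\cal E}=\inf\langle L\rangle$ and the number
\begin{equation}\label{C}
C=\inf\frac{\langle L_4\rangle}{k\langle\rho\rangle^2}.
\end{equation}
The infima run over all $V$, $n$ and all period lattices, with $\langle\rho\rangle>0$ in (\ref{C}).

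The dilation $V\to tV(tx)$, $n\to n(tx)$ takes $\langle L\rangle$ into $t^4\langle L_4\rangle-6k\Lambda^2t^2\langle\rho\rangle$. Minimizing over $t$ shows that ${\cal E}=-\infty$ if $C\le0$, and that ${\cal E}=-9k\Lambda^4/C$ if $C>0$. In the second case every configuration obeys
\[
\langle L\rangle\ge{\cal E}+kC\big(\langle\rho\rangle-3\Lambda^2/C\big)^2 .
\]
Hence $\langle|X|^2\rangle$ has the same limit $\sigma$ along \emph{every} minimizing sequence:
\begin{equation}\label{sigma}
\sigma=\frac{6\Lambda^2}C,\qquad {\cal E}=-\frac{N_f\Lambda^2\sin^2\theta}{8\pi^2}\,\sigma .
\end{equation}
This limit is the gauge invariant d=2 condensate. It remains to find $C$.

By (\ref{sq}), a pointwise bound $P\ge C_0\rho^2$ with $C_0\ge0$ implies $C\ge C_0$. At a given point choose a basis in which
\[
n=\begin{pmatrix}1_r&0\\0&-1_{N-r}\end{pmatrix},\qquad X_\mu=\begin{pmatrix}0&W_\mu\\-W_\mu^\dagger&0\end{pmatrix}.
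\]
Put
\[
H_{\mu\nu}=W_\mu W_\nu^\dagger,\qquad Y_{\mu\nu}=\tfrac12(H_{\mu\nu}+H_{\nu\mu}),\qquad T=W_\mu W_\mu^\dagger,\qquad T'=W_\mu^\dagger W_\mu .
\]
The matrices $T$ and $T'$ are nonnegative and have trace $\rho$. Their ranks are at most $r$ and
\[
m=\min(N-r,\,4r),
\]
respectively. Block multiplication gives $\tr T'^2=|H|^2$ and
\begin{equation}\label{Q}
Q_1=\tr T^2+\tr T'^2,\qquad Q_2=2\tr H_{\mu\nu}H_{\mu\nu}=4|Y|^2-2\tr T'^2 .
\end{equation}
Since $Y_{\mu\mu}=T$ and there are four directions, $|Y|^2\ge\frac14\tr T^2$. We obtain four inequalities:
\begin{align}
Q_1&\ge\Big(\frac1r+\frac1m\Big)\rho^2,\label{i1}\\
2Q_1+Q_2&=2\tr T^2+4|Y|^2\ge\frac{3\rho^2}r,\label{i2}\\
Q_1+2Q_2&=\big|\{X_\mu,X_\nu\}-\tfrac12\delta_{\mu\nu}X^2\big|^2\ge0,\label{i3}\\
Q_2&=2\Big|\sum_\mu W_\mu^TW_\mu\Big|^2\ge0\qquad\text{if } r=1 .\label{i4}
\end{align}

The potential can be written in the three forms
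\begin{align*}
P&=(a-2b)Q_1+b(2Q_1+Q_2)\\
&=\tfrac13(2a-b)(2Q_1+Q_2)+\tfrac13(2b-a)(Q_1+2Q_2)\\
&=\tfrac12a(2Q_1+Q_2)+\tfrac12(2b-a)Q_2 .
\end{align*}
Using each form where its coefficients are nonnegative, and finally (\ref{ab}) itself, we get
\begin{align}
C&\ge(a-2b)\Big(\frac1r+\frac1m\Big)+\frac{3b}r &&\text{for } a\ge2b,\label{l1}\\
C&\ge(2a-b)/r &&\text{for } b/2\le a\le2b,\label{l2}\\
C&\ge3a/2 &&\text{for } r=1,\ 0\le a\le2b,\label{l3}\\
C&\ge a(1+1/m) &&\text{for } r=1,\ a\ge0.\label{l4}
\end{align}

\section{Gauge fields generated by harmonic maps}

Take any periodic $n(x)$. The decomposition of $V=0$ is $B_\mu=\frac12n\partial_\mu n$, $X^0_\mu=-\frac12n\partial_\mu n$. Since the total field strength is zero,
\begin{equation}\label{flat}
F^B_{\mu\nu}+[X^0_\mu,X^0_\nu]=0,\qquad\nabla_\mu X^0_\nu-\nabla_\nu X^0_\mu=0 .
\end{equation}
Moreover, $\nabla_\mu X^0_\mu=-\frac14[n,\Delta n]$. This vanishes when $n$ is harmonic, that is, when $[n,\Delta n]=0$.

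Now keep $B$ and take $X=X^0/\sqrt{1+\eta}$. The gauge field is
\begin{equation}\label{V}
V_\mu=\frac12\Big(1-\frac1{\sqrt{1+\eta}}\Big)\,n\partial_\mu n .
\end{equation}
For harmonic $n$, all three squares in (\ref{sq}) vanish. The ratio in (\ref{C}) is then unaffected by the rescaling of $X$, so
\begin{equation}\label{up}
C\le\langle P(X^0)\rangle/\langle\rho(X^0)\rangle^2
\end{equation}
for every nonconstant periodic harmonic map. Adding constant diagonal entries $\pm1$ to $n$ leaves this ratio unchanged. A direct sum of $l$ copies of $n$ divides it by $l$. We use three families of maps.

\medskip
\emph{Simplex tori.} For $1\le j\le4$, let $p_0,\dots,p_j$ be unit vectors to the vertices of a regular simplex in $\mathbb R^j\subset\mathbb R^4$. Put
\begin{equation}\label{simplex}
n=2zz^\dagger-1,\qquad z=(j+1)^{-1/2}\big(e^{ip_0x},\dots,e^{ip_jx}\big)^T .
\end{equation}
The diagonal entries of $n$ are equal constants. All other entries are plane waves with the same squared momentum. Thus $\Delta n$ is a linear combination of $n$ and $1$, and $n$ is harmonic.

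Since $z^\dagger\partial_\mu z=0$, we have $H_{\mu\nu}=\partial_\mu z^\dagger\partial_\nu z$, which is $1/j$ times the projector on $\mathbb R^j$. Then $\rho=1$, $Q_1=1+1/j$ and $Q_2=2/j$. Taking $r$ copies,
\begin{equation}\label{u1}
C\le\frac{(j+1)a+2b}{jr}\qquad\text{for } N\ge(j+1)r .
\end{equation}

\medskip
\emph{Clifford torus.} Let $\Gamma_1,\dots,\Gamma_8$ be hermitian $16\times16$ matrices with $\{\Gamma_i,\Gamma_j\}=2\delta_{ij}$. Put
\begin{equation}\label{cliff}
n=\frac12\sum_{\mu=1}^4\big(\Gamma_\mu\cos x_\mu+\Gamma_{\mu+4}\sin x_\mu\big).
\end{equation}
Then $n^2=1$, $\tr n=0$ and $\Delta n=-n$. From $X^0_\mu X^0_\nu=-\frac14\partial_\mu n\,\partial_\nu n$ we get $\{X^0_\mu,X^0_\nu\}=-\frac18\delta_{\mu\nu}$. Hence $\rho=2$, $Q_1=1$ and $Q_2=-1/2$. Taking $\lfloor r/8\rfloor$ copies,
\begin{equation}\label{u2}
C\le\frac{2a-b}{8\lfloor r/8\rfloor}\qquad\text{for } r\ge8 .
\end{equation}

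\medskip
\emph{Holomorphic lattices.} Let $n=2zz^\dagger/|z|^2-1$ be periodic, where the vector $z$ is holomorphic in $\zeta=x_1+ix_2$. Then $W_2=-iW_1$ and $W_3=W_4=0$, so that $X^0_2=-inX^0_1$. The second equation of (\ref{flat}) now gives $\nabla_\mu X^0_\mu=0$, so $n$ is harmonic. By (\ref{Q}) and (\ref{i4}), $Q_1=2\rho^2$ and $Q_2=0$, where $\rho=\frac12\Delta\ln|z|^2$. Thus
\begin{equation}\label{u3}
C\le2a\beta,\qquad\beta=\langle\rho^2\rangle/\langle\rho\rangle^2\ge1 .
\end{equation}
We need lattices with $\beta$ close to one. We denote by $\beta_\ell$ the value for the lattice with $\ell$ components constructed below.

For two components take $z=(1,w)$ with $w=2^{1/6}\wp(\zeta)$ and $\wp'^2=4\wp^3-1$. The cell has area ${\cal A}=2\sqrt3\,\omega^2$, where $\omega=\Gamma(1/3)^3/4\pi=1.529954\ldots$ \cite{as}. The density $\rho$ is twice the function
\[
u=\frac{|w'|^2}{(1+|w|^2)^2}=2^{1/3}\,\frac{|2\sqrt2\,w^3-1|}{(1+|w|^2)^2}.
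\]
The cell covers the $w$-sphere twice. Therefore $\int u\,d^2x=2\pi$ and $\int u^2d^2x=2\pi\bar u$, where the bar denotes the mean over the round sphere. The mean of $|w|^{2j}/(1+|w|^2)^4$ is $j!(4-j)!/5!$, which gives $\overline{u^2}=2^{2/3}\cdot\frac35$. By the Schwarz inequality,
\begin{equation}\label{b2}
\beta_2=\frac{{\cal A}\,\bar u}{2\pi}\le\frac{\sqrt3\,\omega^2}{\pi}\,2^{1/3}\sqrt{\frac35}<1.26 .
\end{equation}

For $\ell\ge3$ components we take, as in \cite{kdm}, the theta functions
\[
z_j=\sum_{q\in\mathbb Z+j/\ell}\exp(i\pi\ell\tau q^2+2\pi i\ell q\zeta),\qquad\tau=e^{i\pi/3},\qquad j=0,\dots,\ell-1 .
\]
The norm $|z|^2$ is a double sum over $q$ and $q'$ with $q'-q$ an integer. Poisson summation in $(q+q')/2$ gives
\[
|z|^2={\rm const}\cdot e^{\kappa x_2^2/2}(1+f),\qquad f=\sum_{0\ne v\in\mathbb Z+\tau\mathbb Z}\pm\,e^{-t_v/2}e^{ip_vx}.
\]
Here $\kappa=8\pi\ell/\sqrt3$ and $t_v=2\pi\ell|v|^2/\sqrt3$, and the momenta $p_v$ are distinct, with $p_v^2=\kappa t_v$.

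Choose the unit of length so that $\kappa=1$. Then $2\rho=1+\Delta\ln(1+f)$. With $\|f\|^2=\langle f^2\rangle$ and $\delta=\sup|f|$,
\[
\sqrt{\beta_\ell-1}=\|\Delta\ln(1+f)\|\le\frac{\|\Delta f\|}{1-\delta}+\frac{\|\partial f\|\,\sup|\partial f|}{(1-\delta)^2}.
\]
For $\ell=3$ the six shortest vectors have $t_v=2\pi\sqrt3$ and $e^{-t_v/2}<0.004334$. The remaining vectors have $|v|^2\ge3$ and contribute less than $10^{-5}$ to each norm. Hence
\[
\delta<0.0261,\qquad\|\Delta f\|<0.1156,\qquad\|\partial f\|<0.0351,\qquad\sup|\partial f|<0.0859 .
\]
In particular, $z$ has no zeros. These estimates give
\begin{equation}\label{b3}
\beta_3<1.015,\qquad\beta_\ell=1+O\big(\ell^2e^{-2\pi\ell/\sqrt3}\big).
\end{equation}

Finally, take the tensor product $z(x_1+ix_2)\otimes z(x_3+ix_4)$. It is harmonic by the same argument in each plane, and again $Q_2=0$. The rows $W_1$ and $W_3$ are orthogonal, so the nonzero eigenvalues of $T'$ are the densities $\rho_1,\rho_2$ of the two factors. Then $\rho=\rho_1+\rho_2$ and $Q_1=\rho^2+\rho_1^2+\rho_2^2$. This gives
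\begin{equation}\label{u4}
C\le a\big(\beta_\ell+\tfrac12\big)\qquad\text{for } r=1,\ N\ge\ell^2 .
\end{equation}

\section{QCD-SU(N)$_c$ at low energies: the vacuum and the d=2 condensate}

We now compare the two sets of bounds. The results hold for arbitrary $g$ and $N_f$.

\medskip
{\bf (a) Stability.} The two-component lattice can be embedded for every $r$ and $N$. By (\ref{u3}), $a\le0$ always implies $C\le0$. For $r=1$, (\ref{l4}) gives $C>0$ whenever $a>0$. For any $r$, (\ref{l1}) and (\ref{l2}) give $C>0$ when $a>b/2$, and for $r\ge8$ the converse follows from (\ref{u2}). Thus \emph{the action is bounded below if and only if}
\begin{align}
\cot^2\theta&>\frac{g^2N_f}{24\pi^2}&&(r=1),\label{th1}\\
\cot^2\theta&>\frac14+\frac{g^2N_f}{16\pi^2}&&(r\ge8).\label{th2}
\end{align}
For $2\le r\le7$, condition (\ref{th1}) is necessary and (\ref{th2}) is sufficient. Whenever the action is bounded below, $C$ is finite and positive, and by (\ref{sigma}) \emph{the d=2 condensate is nonzero}.

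\medskip
{\bf (b) Exact vacua.} For $N\ge5r$ and $a\ge2b$, the bounds (\ref{l1}) and (\ref{u1}) with $j=m=4$ coincide: $C=(5a+2b)/4r$. Therefore
\begin{equation}\label{ex1}
\sigma=\frac{24\,r\Lambda^2}{10\cos^2\theta+(2-3G)\sin^2\theta}\qquad\Big(N\ge5r,\quad\cot^2\theta\ge1+\tfrac32G\Big).
\end{equation}

Next let $r$ be a multiple of 8. Then (\ref{u2}) coincides with (\ref{l2}) for $b/2<a\le2b$. If $N=2r$, it also coincides with (\ref{l1}). Therefore
\begin{equation}\label{ex2}
\sigma=\frac{6\,r\Lambda^2}{4\cos^2\theta-(1+3G)\sin^2\theta}\qquad\Big(8\,|\,r,\quad\tfrac14(1+3G)<\cot^2\theta\le1+\tfrac32G\Big),
\end{equation}
and for $N=2r$ this formula holds in the entire stable region.

In both cases the infimum is attained. \emph{An absolute minimum is the field (\ref{V})}, built from copies of (\ref{simplex}) or (\ref{cliff}) and dilated so that $|X|^2=\sigma$.

Every other minimum must saturate the same pointwise inequalities. It therefore has $|X|^2=\sigma$ everywhere and $F=-\eta K$. For $a>2b$, equality in (\ref{i1}) and (\ref{i2}) fixes $|K|^2$. For $a<2b$, equality in (\ref{i2}) and (\ref{i3}) fixes it. In the interiors of the ranges (\ref{ex1}) and (\ref{ex2}) we thus find the d=4 condensate, respectively,
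\begin{equation}
|F|^2=\frac{3\eta^2\sigma^2}{8r}\qquad\text{and}\qquad|F|^2=\frac{3\eta^2\sigma^2}{2r}.
\end{equation}
For $8\,|\,r$ and $N\ge5r$ the two ranges cover the stable region. At their common boundary $\sigma$ is continuous, $\partial{\cal E}/\partial\theta$ jumps, and $|F|^2$ changes by a factor of four. The transition is of first order.

\medskip
{\bf (c) Two and three colors.} Here $r=1$, with $m=1$ and $m=2$. From (\ref{l4}), (\ref{u1}) and (\ref{u3})--(\ref{b3}), for $a>0$,
\[
2a\le C_{SU(2)}\le\min(2.52\,a,\ 2a+2b),\qquad\tfrac32a\le C_{SU(3)}\le\min(2.03\,a,\ \tfrac32a+b).
\]
Hence throughout the stable region
\begin{equation}\label{phys}
2.38\le\frac{a\,\sigma_{SU(2)}}{\Lambda^2}\le3,\qquad2.95\le\frac{a\,\sigma_{SU(3)}}{\Lambda^2}\le4 ,
\end{equation}
with $a$ given by (\ref{ab}). The upper values become exact as $\theta\to0$. At the threshold the condensate diverges as $1/a$.

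With more colors the interval shrinks. For $r=1$, $N\ge9$ and $0<a\le2b$, the bounds (\ref{l3}) and (\ref{u4}) give $3.96\le a\sigma/\Lambda^2\le4$, and the width is exponentially small in $\sqrt N$. Together with (\ref{ex1}), this determines the condensate to about one percent or better at all stable angles.

\medskip
{\bf (d) Constant fields.} Let $r=1$ and $a>0$, and suppose that $n$, $B$ and $X$ are constant in some gauge. Write $H=Y+iJ$, with $J$ real and antisymmetric. Then
\[
P=a\rho^2+(a+2b)|Y|^2+(a-2b)|J|^2 .
\]
The upper left entry of $F^B_{\mu\nu}=[B_\mu,B_\nu]$ is zero, and that of $K_{\mu\nu}$ is $-2iJ_{\mu\nu}$. So the first square in (\ref{sq}) is at least $2k(1+\eta)^2|J|^2/\eta\ge2kb|J|^2$. With $|Y|^2\ge\rho^2/4$ this gives
\[
L_4\ge\tfrac14k(5a+2b)\rho^2 .
\]
Compare this with the lattice bounds in (c). The action of constant fields stays strictly above ${\cal E}$ when $b>2.54\,a$ for SU(2), and when $b>1.56\,a$ for $N\ge3$. \emph{Near the threshold, constant fields cannot be the vacuum.}

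\medskip
The angle $\theta=\pi/2$ is singled out in \cite{nn1,nn2} because the rotated vector field then equals $B$. At this angle $a=-G<0$, so $\langle L_4\rangle$ is negative on every holomorphic lattice. The minimum of the potential considered in \cite{nn1} is therefore not a ground state. Under dilation the negative term grows as $t^4$, and no term of dimension two can cure the instability. This applies in particular to the term $\Lambda^2\tr(\partial_\mu n)^2$ of \cite{nn1}, which we have omitted because it is not gauge invariant.

The extra variables in $n$ are usually removed by the condition $\nabla_\mu X_\mu=0$ \cite{review,kondo}. All our trial fields satisfy it, so all the bounds, thresholds and exact values above remain valid when it is imposed. We have not treated the stronger requirement that $n$ be an absolute minimum of $\int|X|^2$ at fixed $V$.

The results concern the action (\ref{lan}) at a fixed angle $\theta$. The real part of the anomaly depends on the regularization \cite{ball}, and we have used one that reproduces the action of \cite{nn1}. For SU(2) and SU(3) we have bounded the infimum, but have not shown that it is attained. The exact thresholds for $2\le r\le7$, the spectrum of fluctuations and the effect of the phase (\ref{wzw}) remain open.

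\end{document}
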